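\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Simple Proofs of Tight Bounds for Succinct\\
Boolean Matrix-Vector Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an $n\times n$ Boolean matrix $M$ is kept in read-only memory
along with $r$ extra bits, and that each product $Mv$ must be found by probing
$t$ entries of $M$. Chakraborty, Kamma and Larsen [STOC'18] proved that
$tr=\Omega(n^3)$ for $n\le r\le n^2/4$, even for randomized query algorithms,
and gave a randomized data structure with $t,r=\tilde O(n^{3/2})$. We give
short, elementary proofs of both results. The lower bound becomes a comparison
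of two binomial coefficients, which handles randomization and the whole range of
$r$ at once. The upper bound becomes a left-to-right scan that skips known
zeros. It is deterministic and achieves $tr=O(n^3)$ throughout the range, so the
trade-off is determined up to a constant factor. We also give a short proof of
their lower bound for vector-matrix-vector multiplication over $\F_2$, and
improve it by a factor of $\lg n$.
\end{abstract}

\section{Introduction}

In the Boolean matrix-vector problem, a matrix $M\in\{0,1\}^{n\times n}$ is
known in advance and may be preprocessed. A query is a vector $v\in\{0,1\}^n$,
and its answer is the vector $Mv$ with entries
$(Mv)_i=\bigvee_j(M_{i,j}\wedge v_j)$. Henzinger \emph{et al.}~\cite{HKNS15}
conjectured that an online sequence of $n$ queries requires $n^{3-o(1)}$ time,
and derived lower bounds for many dynamic problems from this conjecture. Larsen
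and Williams~\cite{LW17} showed that memory accesses alone cannot account for
such hardness. In the cell probe model~\cite{Yao81} with word size $w$, where
computation is free, $O(n^{7/4}/\sqrt w)$ probes per query suffice.

\paragraph{Succinct Data Structures.}
The data structure of~\cite{LW17} is \emph{systematic}: it leaves $M$ as it is
and adds a short string $R(M)$, whose length $r$ is called the
\emph{redundancy}. Chakraborty, Kamma and Larsen~\cite{CKL18} determined the
power of such data structures almost exactly. Their main theorem
\cite[Theorem~1.2]{CKL18} says that the number $t$ of probes into $M$ obeys
$tr=\Omega(n^3)$ for $n\le r\le n^2/4$. They paired it with a randomized data
structure of redundancy $O(n^{3/2}(\sqrt w+\lg n/\sqrt w))$ that probes
$O(n^{3/2}\sqrt w\lg n)$ cells \cite[Theorem~1.1]{CKL18}. For the problem of
computing $u^{\intercal}Mv$ over $\F_2$ they proved $tr=\Omega(n^3/\lg n)$
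\cite[Theorem~1.3]{CKL18}. Natarajan Ramamoorthy and Rashtchian~\cite{NR20}
later removed this logarithm for \emph{linear} data structures.

\paragraph{Lower Bound Techniques.}
The usual way to overcome $r$ redundant bits is to ask a batch of queries whose
answers together carry more than $r$ bits. This idea appears in the work of
Nisan, Rudich and Saks~\cite{NRS98} on help bits and of G\'al and
Miltersen~\cite{GM07} on succinct data structures. Recently, Garg \emph{et
al.}~\cite{GHL26} developed it into a general framework based on the conditional
min-entropy of the answers, and applied it to matrix powering and set
disjointness.

The proof in~\cite{CKL18}, which is the closest to ours, also uses a batch. It
runs the batch on a structured sparse matrix and, following Bringmann and
Larsen~\cite{BL13}, records which probes returned a $1$. This record reveals
only part of the matrix. The proof must therefore estimate the entropy of the
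rest, and optimize over the number of $1$s that the probes happened to find. It
uses two families of queries, depending on whether $r\le n^{3/2}/2$, and a
second entropy calculation to allow for errors.

\subsection{Our Results}

We prove the three theorems of~\cite{CKL18} quoted above from first principles,
each at full strength or better. We begin with the upper bound.

\begin{theorem}\label{thm:UB}
For every integer $b\ge1$, the Boolean matrix-vector problem has a deterministic
systematic data structure with redundancy $r\le 3n^2/b$ that probes $t\le 2nb$
entries of $M$. In particular, with word size $w$ there is one with redundancy
$O(n^{3/2}\sqrt w)$ that probes $O(n+n^{3/2}/\sqrt w)$ cells of $R(M)$ and $M$
in total.
\end{theorem}

Like Larsen and Williams, we greedily collect zeros of $M$ for as long as some
query is expensive. They collect all-zero submatrices, and~\cite{CKL18} collects
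sparse submatrices with a list of their $1$s and treats dense rows by sampling.
We store the expensive query itself, and roughly how far the naive algorithm got
in each row. No sampling, density condition or list of $1$s is needed.

Next is the main theorem of~\cite{CKL18}, with explicit constants.

\begin{theorem}\label{thm:LB}
Let $n\ge4$. Suppose that a systematic data structure with redundancy $r$
computes the Boolean product $Mv$ with probability at least $1-1/n$, for every
$M$ and $v$, by reading $R(M)$ and at most $t$ entries of $M$. If
$n\le r\le n^2/4$ then $tr\ge n^3/192$. If $r<n$ then $t\ge n^2/192$.
\end{theorem}

The step that shortens the proof is to \emph{finish the search}. Take any matrix
with exactly $r$ ones. A batch of $O(r/n)$ queries confines its $1$s to a
quarter of the entries, and we then simply read that quarter. Now the probes
have found exactly $r$ ones and they determine the matrix, so there is no
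remaining entropy to estimate and no parameter to optimize. A direct count shows
that, even with $r$ bits of help, finding all the $1$s requires reading a third
of the matrix. The batch must have paid for the difference.

Taking $b=\lceil 3n^2/r\rceil$ in Theorem~\ref{thm:UB}, or reading all of $M$,
matches Theorem~\ref{thm:LB}. Thus for all $1\le r\le n^2/4$ the optimal number
of entries probed is
\[
  t=\Theta\bigl(\min\{n^2,\;n^3/r\}\bigr),
\]
both for deterministic algorithms and for those with error probability $1/n$.

Finally, over $\F_2$ we obtain the bound of~\cite{NR20} without assuming
linearity.

\begin{theorem}\label{thm:F2}
Let $n\ge4$. Suppose that a deterministic systematic data structure with
redundancy $r$ computes $u^{\intercal}Mv$, for every $M\in\F_2^{n\times n}$ and
$u,v\in\F_2^n$, by reading $R(M)$ and at most $t$ entries of $M$. If
$n\le r\le n^2/4$ then $tr\ge n^3/384$. If $r<n$ then $t\ge n^2/384$.
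\end{theorem}

The three proofs are independent of one another.

\section{Preliminaries}

\paragraph{Notation.}
We write $[k]=\{1,\dots,k\}$ and $\lg=\log_2$. For two arrays $X,Y$ of the same
shape over $\F_2$, the sum of their entrywise products is $\ip XY$.

\paragraph{The Model.}
As in~\cite{CKL18}, a systematic data structure consists of an arbitrary map
$M\mapsto R(M)\in\{0,1\}^r$ and a query algorithm. Shorter strings are padded
with zeros. The algorithm receives the query and $R(M)$, and adaptively probes
at most $t$ entries of $M$. It may toss coins if it is randomized. Once the
coins are fixed, each of its steps is determined by the query, by $R(M)$, and by
the values returned by its earlier probes.

If $r<n$ and $n\ge4$, we can pad $R(M)$ to $n\le n^2/4$ bits. Hence it suffices
to prove Theorems~\ref{thm:LB} and~\ref{thm:F2} for $n\le r\le n^2/4$.

\section{Upper Bound for the Boolean Matrix-Vector Problem}

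This section proves Theorem~\ref{thm:UB}. Let $Z$ be a set of positions at which
$M$ is $0$, and let $v$ be a query. Let $P_i$ be the list, from left to right,
of the positions $(i,j)\notin Z$ with $v_j=1$. Note that $P_i$ depends only on
$Z$ and $v$.

The procedure $\textsc{Scan}(Z,v)$ goes through each list $P_i$ in order,
probing until it meets a $1$ or the list ends. It meets a $1$ exactly when
$(Mv)_i=1$, so it computes $Mv$. Let $z_i$ be the number of $0$s it reads in row
$i$, and put
\[
  c_i=\lfloor z_i/b\rfloor,\qquad c(Z,v)=c_1+\dots+c_n .
\]
Row $i$ costs at most $z_i+1\le b(c_i+1)$ probes, so the whole scan costs at
most $b\,(c(Z,v)+n)$.

\paragraph{Preprocessing.}
Start with $Z=\emptyset$ and an empty string $R$. While some $v$ has
$c(Z,v)\ge n$, pick such a $v$, compute its lists $P_i$ and numbers $c_i$, and
do the following.
\begin{enumerate}
\item Append to $R$ a \emph{record}, consisting of $v$ followed by the unary
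  code $1^{c_1}0\,1^{c_2}0\cdots1^{c_n}0$.
\item For each $i$, add the first $bc_i$ positions of $P_i$ to $Z$. These are
  zeros of $M$, since $bc_i\le z_i$.
\end{enumerate}

\begin{claim}\label{clm:size}
Preprocessing terminates, and $R$ has at most $3n^2/b$ bits.
\end{claim}

\begin{proof}
A round with $c=c(Z,v)\ge n$ appends $2n+c\le3c$ bits to $R$ and adds $bc>0$ new
positions to $Z$. Hence $|R|\le3|Z|/b$ throughout, and $|Z|\le n^2$.
\end{proof}

\paragraph{Answering Queries.}
The query algorithm first rebuilds $Z$ by performing step~2 for each record in
turn. This takes no probes into $M$, because step~2 depends only on the current
$Z$ and on the record. (Every record contains a $1$, so trailing zeros are
recognized as padding.) On query $v$, the algorithm then runs
$\textsc{Scan}(Z,v)$.

\begin{proof}[Proof of Theorem~\ref{thm:UB}]
Claim~\ref{clm:size} bounds the redundancy. When preprocessing stops, every $v$
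has $c(Z,v)<n$, so the scan computes $Mv$ with fewer than $2nb$ probes. For the
second statement take $b=\lceil\sqrt{n/w}\,\rceil$. Then $r\le3n^{3/2}\sqrt w$,
and a query reads at most $\lceil r/w\rceil+2nb=O(n+n^{3/2}/\sqrt w)$ cells.
\end{proof}

\section{Matching Lower Bound for the Boolean Matrix-Vector Problem}

This section proves Theorem~\ref{thm:LB}. Fix a data structure as in the
theorem, with $4\le n\le r\le n^2/4$.

\paragraph{Input Matrices and Queries.}
Let $\mathcal M$ be the family of all $\binom{n^2}{r}$ Boolean $n\times n$
matrices with exactly $r$ ones. Put
\[
  L=\lfloor n^2/(4r)\rfloor,\qquad k=\lceil n/L\rceil,\qquad D=kt+rL .
\]
We have $1\le L\le n$ and $L\ge n^2/(8r)$, and therefore $k\le n$ and
$k\le 2n/L\le16r/n$.

Split the columns into $k$ groups of at most $L$ columns each, and let
$v^{(1)},\dots,v^{(k)}$ be the indicator vectors of the groups. A \emph{block}
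is the part of one row that lies in one group. The vectors
$Mv^{(1)},\dots,Mv^{(k)}$ tell us exactly which blocks contain a $1$.

\paragraph{Encoding Argument.}
Consider the following \emph{search}, which is given $R(M)$ and may probe $M$.
\begin{enumerate}
\item Run the query algorithm on $v^{(1)},\dots,v^{(k)}$, with independent
  coins.
\item Probe, in a fixed order, all entries of the blocks that were reported to
  contain a $1$.
\end{enumerate}
For each $M$, all $k$ answers are correct with probability at least
$(1-1/n)^k\ge(1-1/n)^n\ge1/4$. By averaging, we can fix the coins so that all
answers are correct for at least a quarter of the matrices in $\mathcal M$. Call
these matrices \emph{good}.

\begin{lemma}\label{lem:count}
There are at most $2^r\binom Dr$ good matrices.
\end{lemma}

\begin{proof}
Let $M$ be good. At most $r$ blocks contain a $1$, so the search makes at most
$kt+rL=D$ probes, and it probes every $1$ of $M$. Write down the value of each
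probed entry the first time it is probed, and pad with zeros to length $D$. The
resulting string $\mathcal E(M)$ has exactly $r$ ones.

From $R(M)$ and $\mathcal E(M)$ we can replay the search: answer each new probe
with the next bit of $\mathcal E(M)$, and each repeated probe as before. The
replay reveals the positions of all $r$ ones, and hence $M$. So the map
$M\mapsto(R(M),\mathcal E(M))$ is injective on good matrices, and it takes at
most $2^r\binom Dr$ values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
Note that $D\ge r$. If $D\le n^2/3$, then Lemma~\ref{lem:count} gives
\[
  \frac14\;\le\;2^r\,\frac{\binom Dr}{\binom{n^2}r}
  \;=\;2^r\prod_{i=0}^{r-1}\frac{D-i}{n^2-i}
  \;\le\;\Bigl(\frac23\Bigr)^r ,
\]
which is false for $r\ge4$. Hence $n^2/3<D\le kt+n^2/4$, that is, $kt>n^2/12$.
Since $k\le16r/n$, we conclude that $tr\ge n^3/192$.
\end{proof}

\section{Lower Bound for the Vector-Matrix-Vector Problem over
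\texorpdfstring{$\F_2$}{F2}}

This section proves Theorem~\ref{thm:F2}. As in~\cite{CKL18}, we concentrate on
a segment of rows that is rarely probed. In the spirit of the rigidity argument
of~\cite{NR20}, we add up several rank-one queries to form one query of low
rank. This yields an arbitrary parity of the segment, and we finish with the
textbook rectangle bound for the inner product function~\cite{KN97}, whose proof
is included.

\paragraph{A Batch of Queries.}
Let $4\le n\le r\le n^2/4$, and put $B=\lceil2r/n\rceil$ and $N=Bn$. Then
$B\le n$, $B\le3r/n$ and $N\ge2r\ge8$. For $a\in[B]$, let $u^{(a)}$ be the
indicator vector of the row indices congruent to $a$ modulo $B$. A matrix
$Y\in\F_2^{B\times n}$ with rows $y^{(1)},\dots,y^{(B)}$ defines a \emph{batch}
of $B$ queries $(u^{(a)},y^{(a)})$. The batch makes at most $Bt$ probes, and its
answers sum to $\ip{\widehat M}{Y}$, where $\widehat M$ is the $B\times n$
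matrix with rows $(u^{(a)})^{\intercal}M$.

Consider the $\lfloor n/B\rfloor\ge n/(2B)$ disjoint \emph{segments} of $M$
formed by rows $(s-1)B+1,\dots,sB$. For independent and uniformly random $M$ and
$Y$, some segment receives at most $2B^2t/n$ probes in expectation. Fix the
entries outside this segment so that the bound still holds, and let
$X\in\F_2^{B\times n}$ denote the segment. Now $M$ is a function of $X$, and
$\widehat M=X+C$ for a fixed matrix $C$.

Call a pair $(X,Y)$ \emph{cheap} if batch $Y$ makes at most
$d=\lfloor4B^2t/n\rfloor$ probes into $X$. By Markov's inequality, at least half
of the $2^{2N}$ pairs are cheap. The \emph{label} of a pair consists of $R(M)$,
the set of positions of $X$ probed by the batch, and the values of $X$ at those
positions.

\begin{lemma}\label{lem:rect}
At most $2^N$ pairs have any given label.
\end{lemma}

\begin{proof}
Fix a label that occurs. Let $\mathcal X$ and $\mathcal Y$ be the sets of first
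and second members of the pairs with this label. Take $Y\in\mathcal Y$, and
choose $X$ so that $(X,Y)$ has the label. Every $X'\in\mathcal X$ gives the same
redundant bits as $X$, and agrees with $X$ at all positions that batch $Y$
probes in $X$. So the batch runs identically on $X$ and $X'$, which gives
$\ip{X'+C}{Y}=\ip{X+C}{Y}$. Thus $\ip{\cdot}{Y}$ is constant on $\mathcal X$,
for every $Y\in\mathcal Y$.

It follows that for any $X_0\in\mathcal X$, the spans of $\mathcal X-X_0$ and of
$\mathcal Y$ are orthogonal. Their dimensions sum to at most $N$, and so
$|\mathcal X|\,|\mathcal Y|\le2^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F2}]
By Lemma~\ref{lem:rect}, the cheap pairs have at least $2^{N-1}$ distinct
labels. On the other hand, the number of labels available to them is at most
\[
  2^r\sum_{i\le d}\binom Ni2^i
  \;\le\;2^r\,16^d\sum_{i=0}^N\binom Ni8^{-i}
  \;=\;2^r\,16^d\Bigl(\frac98\Bigr)^N
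  \;\le\;2^{N/2+4d+N/4}.
\]
Hence $4d\ge N/4-1\ge N/8$. As $d\le4B^2t/n$ and $N=Bn$, this gives
$t\ge n^2/(128B)\ge n^3/(384r)$.
\end{proof}

\end{document}
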